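\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{The volume constraint in \\ fractional optimal design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Teixeira and Teymurazyan that the volume penalization of the fractional optimal design problem is exact. The proof rests on the Poisson kernel of a ball and one change of variables, and uses no regularity of the free boundary. We also recover the local $C^{0,\alpha}$ regularity of solutions and, from the known theory of almost minimizers, the $C^{1,\gamma}$ regularity of the free boundary outside a set of dimension at most $n-3$.
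\end{abstract}

\section{Introduction}

The purpose of this note is to prove, by elementary means, that a nonlocal optimal design problem can be solved by penalizing its volume constraint. The problem comes from thermal insulation. A body is kept at a given temperature, a fixed amount of material may be placed around it, and heat spreads according to the fractional Laplacian $(-\Delta)^\alpha$, $0<\alpha<1$.

Up to a constant, the bilinear form of this operator is
$$
J(u,v):=\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2\alpha}}\,dx\,dy .
$$
We write $J(u):=J(u,u)$, and $H^\alpha$ denotes the space of $u\in L^2(\R^n)$ with $J(u)<\infty$. Given a smooth domain $D\subset\R^n$, a nonnegative function $\varphi$ on $D$ and a number $\omega>0$, set $\Omega:=\R^n\setminus\overline D$ and
$$
K:=\{u\in H^\alpha \;|\; u=\varphi\text{ in }D\},\qquad V(u):=|\{u>0\}\cap\Omega|,
$$
where $|\cdot|$ is the Lebesgue measure. The design problem is to
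\begin{equation}\label{P}
\text{minimize } J(u)\ \text{ among }u\in K\text{ with }V(u)=\omega .
\end{equation}
Throughout, we assume that there is at least one competitor and that $\varphi\not\equiv0$. For $\varphi\equiv 0$ the infimum is zero and is not attained.

For the Laplacian, this problem was solved by Aguilera, Alt and Caffarelli \cite{AAC86}, who replaced the constraint with a penalty and applied the free boundary theory of \cite{AC81}. Teixeira and Teymurazyan \cite{TT15} carried this method over to the fractional case, building on \cite{CRS10}. For $0<\eps\le1$, the penalized problem is to
\begin{equation}\label{Pe}
\text{minimize } J_\eps(u):=J(u)+f_\eps(V(u))\ \text{ among }u\in K,
\end{equation}
where
$$
f_\eps(s):=\begin{cases}\frac1\eps(s-\omega)&\text{for }s\ge\omega,\\ \eps(s-\omega)&\text{for }s\le\omega.\end{cases}
$$
Their main result, \cite[Theorem 5.1]{TT15}, says that solutions of \eqref{Pe} solve \eqref{P} once $\eps$ is small. Its proof passes through the extension of \cite{CS07}, non-degeneracy and density estimates, finite perimeter, blow-ups at the reduced boundary, a fractional Hadamard formula, and two uniform bounds on the constant in the free boundary condition. The later work \cite{MT} quotes this theorem for the corresponding step, and we know of no other proof.

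We prove the theorem without any of these tools, under either of the following hypotheses:
\begin{itemize}
\item[(H1)] no union of connected components of $\Omega$ has measure $\omega$;
\item[(H2)] $D$ is bounded and $\varphi$ is Lipschitz on $\overline D$.
\end{itemize}
Hypothesis (H2) contains the setting of \cite{TT15}, a bounded body with a smooth datum. We do not need $\min\varphi>0$, which enters the proof of Lemma 5.2 there. Hypothesis (H1) asks for no regularity of $\varphi$, and it holds whenever $\Omega$ is connected and $|\Omega|>\omega$. We make no claim when both fail.

The idea is the following. As $\eps\to0$, minimizers of $J_\eps$ converge to a function with the right volume, and we fix one ball that meets both of its phases. If a minimizer has too much volume, a small deformation of this ball saves more in penalty than it costs in energy. If it has too little, then positivity can be bought at the price $\eps$ per unit volume. An inequality for harmonic replacements then forces the minimizer to be $O(\sqrt\eps)$ in the whole ball, which is incompatible with the limit.

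Both halves have local ancestors. Deforming a fixed ball, chosen by compactness, is the method of Esposito and Fusco \cite{EF11}. Domain variations and harmonic replacements were used to control the Lagrange multiplier, without boundary regularity, by Brian\c con \cite{B04} and by Brian\c con and Lamboley \cite{BL09}; see also \cite[Chapter 11]{V23}, and \cite{Ti00} for another direct approach to exact penalization. Our Lemma \ref{l:AC} is the fractional form of an inequality in the proof of \cite[Lemma 3.2]{AC81}. It pairs a Hopf bound with a Hardy inequality, a device familiar from the local theory. What makes it short here is that both can be read off from the kernels. Other approaches to the unconstrained nonlocal problem that avoid the extension are in \cite{RW24,ST24}.

The plan is as follows. In Section \ref{s:pre} we solve \eqref{Pe} and prove the replacement inequality. In Section \ref{s:reg} we derive the regularity statements of \cite{TT15} for fixed $\eps$. This is the only place where free boundary theory is quoted, and the proof of exactness does not depend on it. Section \ref{s:cav} treats a degenerate configuration that can occur only if (H1) fails. The main result, Theorem \ref{t:main}, is proved in Section \ref{s:rec}. Under (H1), its proof needs only Sections \ref{s:pre} and \ref{s:rec}.

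\section{Preliminaries}\label{s:pre}

We begin with two consequences of the definition of $J$. If $v,w\in H^\alpha$ are nonnegative and $vw=0$, then
\begin{equation}\label{disjoint}
J(v,w)=-2\int_{\R^n}\int_{\R^n}\frac{v(x)w(y)}{|x-y|^{n+2\alpha}}\,dx\,dy\le0 .
\end{equation}
If $w\in H^\alpha$ vanishes on a set $S$, then
\begin{equation}\label{hardy}
J(w)\ge2\int_{\R^n\setminus S}\kappa_S\,w^2\,dx,\qquad\text{where }\ \kappa_S(x):=\int_S\frac{dy}{|x-y|^{n+2\alpha}} .
\end{equation}
We also set
$$
m:=\inf\{J(v)\;|\;v\in K,\ V(v)\le\omega\}<\infty .
$$

\begin{lemma}\label{l:exist}
{\rm(i)} A sequence of nonnegative functions $u_k\in K$ with $J(u_k)$ and $V(u_k)$ bounded has a subsequence converging a.e.\ to some $u\in K$. Along it, $J(u)\le\liminf J(u_k)$ and $V(u)\le\liminf V(u_k)$.

{\rm(ii)} Problem \eqref{Pe} has a solution. Every solution $u$ is nonnegative and satisfies
\begin{equation}\label{bounds}
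J(u)\le m+\eps\omega,\qquad V(u)\le\omega+\eps m .
\end{equation}
\end{lemma}

\begin{proof}
Choose $R$ with $|B_R|=1+\sup_kV(u_k)$. Every ball $B_R(x)$ meets $D\cup\{u_k=0\}$ in a set of measure at least $1$. For $y$ in that set,
$$
u_k(x)^2\le2|u_k(x)-u_k(y)|^2+2\varphi(y)^2\mathbf 1_D(y).
$$
Integrating in $y$ and then in $x$ gives $\|u_k\|_{L^2}^2\le2R^{n+2\alpha}J(u_k)+2|B_R|\|\varphi\|_{L^2(D)}^2$. Now (i) follows from the compact embedding of $H^\alpha$ in $L^2_{\loc}$ (see \cite{DPV12}) and Fatou's lemma.

By \eqref{disjoint}, $J(u)\ge J(u^+)+J(u^-)$, while $V(u^+)=V(u)$. Hence minimizers are nonnegative, and minimizing sequences can be taken nonnegative. Since $f_\eps\le0$ on $[0,\omega]$, we have $\inf_KJ_\eps\le m$. Together with $J\ge0$ and $f_\eps\ge-\eps\omega$, this gives \eqref{bounds}, and it bounds $J$ and $V$ along a minimizing sequence. As $f_\eps$ is continuous and increasing, (i) yields a minimizer.
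\end{proof}

Let $0\le u\in H^\alpha$ and $B=B_r(x_0)$. The \emph{harmonic replacement} of $u$ in $B$ is the minimizer $h$ of $J$ among the functions in $H^\alpha$ that equal $u$ outside $B$. It satisfies $J(h,w)=0$ for all $w\in H^\alpha$ vanishing outside $B$, so that
\begin{equation}\label{pyth}
J(u)-J(h)=J(u-h).
\end{equation}
It is given by the Poisson formula of M.~Riesz (see \cite{L72}, and \cite{BGPR20} for data of finite energy). For $x_0=0$ the formula reads
\begin{equation}\label{poisson}
h(x)=c_{n,\alpha}\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^{\alpha}\frac{u(y)}{|x-y|^n}\,dy,\qquad |x|<r .
\end{equation}
In particular, $h$ is smooth in $B$. If $u\in K$ and $B\subset\Omega$, then $h\in K$, and $h>0$ in $B$ because $\varphi\not\equiv0$.

\begin{lemma}[Replacement inequality]\label{l:AC}
With the notation above,
\begin{equation}\label{hopf}
h(x)\ge2^{-n}h(x_0)\Big(\frac{r-|x-x_0|}{r}\Big)^\alpha\quad\text{for }x\in B,
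\end{equation}
and there is $c=c(n,\alpha)>0$ such that
\begin{equation}\label{AC}
J(u)-J(h)\ge c\,r^{-2\alpha}h(x_0)^2\,|\{u=0\}\cap B| .
\end{equation}
\end{lemma}

\begin{proof}
Let $x_0=0$. In \eqref{poisson} we have $|x-y|\le2|y|$ and $r^2-|x|^2\ge r(r-|x|)$. Comparing the kernel at $x$ with the kernel at $0$ gives \eqref{hopf}.

The set $S=\R^n\setminus B$ contains a half-space at distance $r-|x|$ from $x\in B$, so $\kappa_S(x)\ge c\,(r-|x|)^{-2\alpha}$. By \eqref{pyth} and \eqref{hardy},
$$
J(u)-J(h)\ge c\int_{\{u=0\}\cap B}\frac{h(x)^2}{(r-|x|)^{2\alpha}}\,dx ,
$$
and \eqref{AC} follows from \eqref{hopf}.
\end{proof}

The next estimate gives both the optimal regularity and the lower bound on the volume.

\begin{proposition}[Growth estimate]\label{p:growth}
Let $u$ solve \eqref{Pe} and let $x_0$ be a Lebesgue point of $u$. If $B_R(x_0)\subset\Omega$ and $|\{u=0\}\cap B_R(x_0)|>0$, then
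$$
u(x_0)\le C(n,\alpha)\sqrt L\,R^\alpha,\qquad\text{where }\ L:=\begin{cases}\eps&\text{if }V(u)<\omega,\\ 1/\eps&\text{if }V(u)\ge\omega.\end{cases}
$$
\end{proposition}

\begin{proof}
The function $a(r):=|\{u=0\}\cap B_r(x_0)|$ is continuous and $a(0)=0$. We can therefore pick $r\le R$ with $a(r)>0$ and, in case $V(u)<\omega$, with $a(r)\le\omega-V(u)$. Let $h$ be the harmonic replacement of $u$ in $B_r(x_0)$. Then $V(h)\le V(u)+a(r)$, so \eqref{AC} and minimality give
$$
c\,r^{-2\alpha}h(x_0)^2a(r)\le J(u)-J(h)\le f_\eps(V(u)+a(r))-f_\eps(V(u))=L\,a(r).
$$
Thus $h(x_0)\le C\sqrt L\,R^\alpha$.

It remains to check that $u(x_0)\le h(x_0)$. Put $w=(u-h)^+$. Since $J(h,w)=0$, \eqref{disjoint} gives $J(u,w)=J(u-h,w)\ge J(w)$, and so $J(u-w)\le J(u)-J(w)$. Also $V(u-w)\le V(u)$. Minimality forces $w=0$, that is, $u\le h$ a.e. As $h$ is continuous at the Lebesgue point $x_0$, the claim follows.
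\end{proof}

\section{Regularity for a fixed penalty}\label{s:reg}

In this section $\eps$ is fixed, $u$ solves \eqref{Pe}, and constants may depend on both.

\begin{theorem}[Optimal regularity]\label{t:holder}
We have $u\in C^{0,\alpha}_{\loc}(\Omega)$.
\end{theorem}

\begin{proof}
Let $Z$ be the set of $x\in\Omega$ such that $|\{u=0\}\cap B_r(x)|>0$ for all $r>0$. It is closed in $\Omega$. In a ball $B_r(x)\subset\Omega\setminus Z$ we have $u>0$ a.e., so harmonic replacement does not increase $V$. By minimality and \eqref{pyth}, $u$ equals its replacement there. Hence $u$ is smooth and positive in $\Omega\setminus Z$. Differentiating \eqref{poisson} at the center of the ball gives the well-known bound $|\nabla u(x)|\le n\,u(x)/r$.

Let $\delta(x):=\dist(x,Z)$. In the open neighborhood $N:=\{\delta<\dist(\cdot,D)\}$ of $Z$, Proposition \ref{p:growth} gives $u\le C\delta^\alpha$ a.e. So $u$ has a representative that is continuous in $\Omega$ and vanishes exactly on $Z$. In $N\setminus Z$,
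$$
|\nabla u^{1/\alpha}|\le\frac n\alpha\,\frac{u^{1/\alpha}}{\delta}\le C .
$$
Thus $u^{1/\alpha}$ is locally Lipschitz in $\Omega$, which proves the theorem.
\end{proof}

Let $\Gamma:=\Omega\cap\partial\{u>0\}$ be the free boundary. Since $\Gamma\subset Z$, every ball centered on $\Gamma$ meets both $\{u>0\}$ and $\{u=0\}$ in positive measure.

To study $\Gamma$ we reduce to the unconstrained theory, which is written for the extension. Let $\beta=1-2\alpha$ and $E(W):=\int_{\R^{n+1}}|y|^\beta|\nabla W|^2\,dx\,dy$. By \cite{CS07}, there is $c_*>0$ such that $E(W)\ge c_*J(W(\cdot,0))$, with equality when $W$ is the even Poisson extension of its trace. Write $\mathbf B_r(z)$ for the ball of $\R^{n+1}$ with center $(z,0)$, and for $\Lambda>0$ set
$$
I(W,\mathbf B_r(z)):=\int_{\mathbf B_r(z)}|y|^\beta|\nabla W|^2\,dx\,dy+\Lambda\,|\{W(\cdot,0)>0\}\cap B_r(z)| .
$$
Let $U\ge0$ be even in $y$ and solve $\Div(|y|^\beta\nabla U)=0$ for $y\neq0$. We call $U$ an \emph{almost minimizer} with constant $\sigma$ in an open set if
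$$
I(U,\mathbf B_r(z))\le(1+\sigma r)\,I(W,\mathbf B_r(z))
$$
whenever $\mathbf B_r(z)$ is compactly contained in the set and $W=U$ on $\partial\mathbf B_r(z)$. The rescaling $U_{z,r}(x,y):=r^{-\alpha}U(z+rx,ry)$ then has constant $\sigma r$. We quote three results. The paper \cite{AS24} treats two phases, and we use it for nonnegative functions.
\begin{itemize}
\item[(F1)] \cite[Sections 2 and 3]{AS24}. An almost minimizer $U$ is locally $C^{0,\alpha}$. It satisfies $\sup_{B_r(z)}U(\cdot,0)\ge cr^\alpha$ for small $r$, locally uniformly in the free boundary point $z$. For such $z$ and $r_k\to0$, a subsequence of $U_{z,r_k}$ converges locally uniformly to a function that minimizes $I$ in every ball.
\item[(F2)] \cite[Theorem 1.1]{EKPSS21} and \cite[Theorem 1.4 and Section 4]{CRS10}. The free boundary of an even, nonnegative minimizer $W$ is a $C^1$ surface outside a closed set $\Sigma(W)$. This set is empty if $n\le2$ and has Hausdorff dimension at most $n-3$ otherwise. At any other free boundary point $z$, the rescalings $W_{z,\rho}$ converge locally uniformly, as $\rho\to0$, to a \emph{half-space solution}. By this we mean the extension of $A(x\cdot e)_+^\alpha$, where $|e|=1$ and $A=A(n,\alpha,\Lambda)>0$.
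\item[(F3)] \cite[flatness theorem]{AS24}. There is $\gamma=\gamma(n,\alpha)>0$, and for each $M$ there is $\tau>0$, with the following property. Let $U$ be an almost minimizer in $\mathbf B_1(0)$ with constant at most $\tau$ and $C^{0,\alpha}$ norm at most $M$. If $U$ is uniformly within $\tau$ of a half-space solution, then its free boundary is $C^{1,\gamma}$ in $B_{1/2}$.
\end{itemize}
From now on $U$ is the even extension of $u$. The next lemma uses the usual device of restoring the volume at a second boundary point, as in \cite{B04,BL09}.

\begin{lemma}\label{l:almost}
If $x_0\in\Gamma$ and $\Gamma\ne\{x_0\}$, then $U$ is an almost minimizer near $(x_0,0)$ for some $\Lambda>0$.
\end{lemma}

\begin{proof}
Take disjoint balls $B',B''\subset\Omega$, centered at $x_0$ and at another point of $\Gamma$. As $\mathbf 1_{\{u>0\}}$ is not a.e.\ constant in $B''$, there is $X\in C_c^\infty(B'';\R^n)$ with $\int_{\{u>0\}}\Div X=1$. Fix $\zeta\in C_c^\infty(\R)$ with $\zeta(0)=1$, and let $\Psi_t(x,y):=(x+t\zeta(y)X(x),y)$.

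Denote by $e(t)$ and $\nu(t)$ the changes in $E$ and in the volume $V$ of the trace when $U$ is replaced by $U\circ\Psi_t^{-1}$. Since $\Psi_t$ preserves $y$, a change of variables shows that $e$ and $\nu$ are smooth near $0$, with $\nu'(0)=1$. Hence
$$
e(t)=-\Lambda\nu(t)+O(\nu(t)^2),\qquad\Lambda:=-e'(0).
$$
The slope of $f_\eps$ is at least $\eps$, so minimality gives $e(t)\ge c_*\eps|\nu(t)|$ when $\nu(t)<0$. Therefore $\Lambda\ge c_*\eps>0$.

Now let $W=U$ outside $\mathbf B=\mathbf B_r(z)$, with $B_r(z)\subset B'$ and $r$ small. Put $s:=V(W(\cdot,0))-V(u)$, so that $|s|\le|B_r|$, and choose $t$ with $\nu(t)=-s$. The trace of $W\circ\Psi_t^{-1}$ lies in $K$ and has volume $V(u)$. Hence $E(U)\le E(W)+e(t)$, which gives
$$
I(U,\mathbf B)\le I(W,\mathbf B)+Cs^2 .
$$
Since $s^2\le|B_r|\,\Lambda^{-1}\big(I(U,\mathbf B)+I(W,\mathbf B)\big)$, the lemma follows.
\end{proof}

\begin{theorem}[Regularity of the free boundary]\label{t:fb}
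The free boundary $\Gamma$ is locally a $C^{1,\gamma}$ surface outside a relatively closed set $\Sigma$. This set is empty if $n\le2$ and has Hausdorff dimension at most $n-3$ otherwise. In particular, $\mathcal H^{n-1}(\Sigma)=0$.
\end{theorem}

\begin{proof}
We use Federer's blow-up argument, as presented in \cite[Chapter 11]{G84}. Let $\Sigma$ be the set of points near which $\Gamma$ is not a $C^{1,\gamma}$ surface. If $n=1$, isolated points of $\Gamma$ are regular. If $n\ge2$, there are no isolated points, because a punctured ball is connected and both phases have positive measure in it. So Lemma \ref{l:almost} applies at every point of $\Sigma$.

Suppose that $\mathcal H^p(\Sigma)>0$ for some $p\ge0$ with $p>n-3$. By the density theorem for the Hausdorff content $\mathcal H^p_\infty$, there are $x_0\in\Sigma$, $r_k\to0$ and $c>0$ such that
\begin{equation}\label{content}
\mathcal H^p_\infty(\Sigma_k)\ge c,\qquad\text{where }\ \Sigma_k:=\overline{B_1}\cap r_k^{-1}(\Sigma-x_0).
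\end{equation}
By (F1), we may assume that $U_{x_0,r_k}$ converges locally uniformly to a minimizer $W$.

We claim that if $z_k\in\Sigma_k$ and $z_k\to z$ along a subsequence, then $z\in\Sigma(W)$. By the lower bound in (F1), $z$ is a free boundary point of $W$. If $z\notin\Sigma(W)$, then by (F2) some $W_{z,\rho}$ is within $\tau/2$ of a half-space solution in $\mathbf B_1(0)$. The functions $U_{x_0+r_kz_k,\,r_k\rho}$ converge uniformly to $W_{z,\rho}$ there. Their $C^{0,\alpha}$ norms are bounded independently of $k$ and $\rho$ for large $k$, and their constants tend to zero. So (F3) applies for large $k$ and contradicts $z_k\in\Sigma_k$.

Every open set containing $\Sigma(W)\cap\overline{B_1}$ therefore contains $\Sigma_k$ for large $k$. Since $\mathcal H^p(\Sigma(W))=0$, this contradicts \eqref{content}.
\end{proof}

\section{An estimate for filled cavities}\label{s:cav}

When $D$ has cavities, the optimal design may fill some of them exactly and use no other material. There is then no free boundary to deform, and we compare energies directly.

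In this section we assume (H2). We consider a nonnegative $u\in K$ with $J(u)=m$ such that $\{u>0\}\cap\Omega$ coincides a.e.\ with a union $F$ of components of $\Omega$, where $|F|=\omega$. Then $F$ is bounded, and $n\ge2$, since an interval has no cavities. Set $G:=\Omega\setminus F$ and $d(x):=\dist(x,D)$.

As $\partial D$ is smooth and compact, $\dist(F,G)>0$, and $\partial D$ has tangent balls of a fixed radius $r_0$ on both sides. In particular,
\begin{equation}\label{kD}
\kappa_D\ge c\,d^{-2\alpha}\quad\text{on each bounded subset of }\Omega .
\end{equation}

Changing $u$ in $F$ cannot increase $V$, so $J(u,w)=0$ for every $w\in H^\alpha$ that vanishes outside $F$. Thus $u$ is its own harmonic replacement in each ball contained in $F$, and it is smooth and positive in $F$. Every $x\in F$ lies in a ball $B_{r_0}(x_0)\subset F$ with $r_0-|x-x_0|=\min\{d(x),r_0\}$. The centers $x_0$ stay in a compact subset of $F$, so \eqref{hopf} yields
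\begin{equation}\label{hopfF}
u\ge c\,d^\alpha\quad\text{in }F .
\end{equation}
If $w\in H^\alpha$ vanishes in $D$, then $w\mathbf 1_F$ and $w\mathbf 1_G$ belong to $H^\alpha$, because $\dist(F,G)>0$. If moreover $w\ge0$ in $G$, then \eqref{disjoint} gives
\begin{equation}\label{expand}
J(u+w)-J(u)=J(w)-4\int_Ggw\,dx,\qquad g(x):=\int_{\R^n}\frac{u(y)\,dy}{|x-y|^{n+2\alpha}} .
\end{equation}

\begin{lemma}\label{l:vanish}
The datum $\varphi$ vanishes on $\partial G$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(z)>0$ for some $z\in\partial G$. As in \eqref{kD}, we then have $g\ge c\,d^{-2\alpha}$ in $G$ near $z$. We move volume from one ball in $F$ to many balls near $z$.

Fix $x_0\in F$ and $\eta\in C_c^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{1/2}$. Let $N\in\mathbb N$ and $\theta>0$. Since $n\ge2$, for small $t$ there are $N$ disjoint balls $B_t(x_i)\subset G$ tangent to $\partial G$ near $z$. With $\rho:=2N^{1/n}t$, define
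$$
w_1(x):=\theta\sum_{i=1}^N\eta\Big(\frac{x-x_i}t\Big),\qquad w_2(x):=-u(x)\,\eta\Big(\frac{x-x_0}\rho\Big).
$$
Take $t$ so small that $\rho<\min\{1,d(x_0)/2\}$. By scaling, \eqref{disjoint} and the smoothness of $u$ in $F$,
$$
J(w_1)\le C\theta^2Nt^{n-2\alpha},\qquad\int_Ggw_1\ge c\,\theta Nt^{n-2\alpha},\qquad J(w_2)\le C\rho^{n-2\alpha},
$$
with constants independent of $\theta$, $N$ and $t$. The function $v=u+w_1+w_2\in K$ satisfies $V(v)\le\omega+N|B_t|-|B_{\rho/2}|=\omega$. By \eqref{expand} and $J(w_1+w_2)\le 2J(w_1)+2J(w_2)$,
$$
0\le J(v)-J(u)\le\big(C\theta^2N-c\,\theta N+CN^{1-2\alpha/n}\big)t^{n-2\alpha}.
$$
Choosing $\theta$ small and then $N$ large gives a contradiction.
\end{proof}

\begin{proposition}\label{p:cav}
There are $c_0,b_0>0$ with the following property. If $0\le v\in K$, $a:=|\{v=0\}\cap F|$ and $b:=|\{v>0\}\cap G|\le b_0$, then
$$
J(v)-J(u)\ge c_0(3a-b).
$$
\end{proposition}

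\begin{proof}
Let $A:=\{v>0\}\cap G$ and $S:=D\cup(G\setminus A)$. The function $w=v-u$ vanishes on $S$. From \eqref{expand}, \eqref{hardy} and the inequality $2\kappa_Sw^2-4gw\ge-2g^2/\kappa_S$, we get
\begin{equation}\label{two}
J(v)-J(u)\ge2\int_{\{v=0\}\cap F}\kappa_Du^2\,dx-2\int_A\frac{g^2}{\kappa_S}\,dx .
\end{equation}
By \eqref{kD} and \eqref{hopfF}, there is $c_0>0$ such that $2\kappa_Du^2\ge3c_0$ in $F$. It remains to show that $2g^2/\kappa_S\le c_0$ in $A$ when $b>0$ is small.

Let $x\in G$ and $y\in D$. The segment between them meets $\partial G$, so $\varphi(y)\le C|x-y|$ by Lemma \ref{l:vanish}. Using $|x-y|\ge d(x)$ and $\dist(F,G)>0$, we find
$$
g(x)\le C+C\,d(x)^{-\alpha^2}\int_D|x-y|^{(1-\alpha)^2-n}\,dy\le C\big(1+d(x)^{-\alpha^2}\big).
$$
For small $b$, the ball of measure $2b$ centered at $x$ misses $F$, so at least half of it lies in $S$. Hence $\kappa_S(x)\ge c\,b^{-2\alpha/n}$. Where $d\le1$, a weighted geometric mean of this bound and \eqref{kD} gives $\kappa_S\ge c\,d^{-2\alpha^2}b^{-2\alpha(1-\alpha)/n}$. Altogether, $g^2/\kappa_S\le C\,b^{2\alpha(1-\alpha)/n}$ in $A$, which tends to zero with $b$.
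\end{proof}

\section{Recovering the volume constraint}\label{s:rec}

We first identify the limit of the penalized problems.

\begin{proposition}\label{p:limit}
Let $\eps_k\to0$ and let $u_k$ minimize $J_{\eps_k}$ in $K$. Along a subsequence, $u_k$ converges a.e.\ to a nonnegative $u\in K$ with $J(u)=m$ and $V(u)=\omega$. Moreover, $\chi_k:=\mathbf 1_{\{u_k>0\}}$ converges to $\chi:=\mathbf 1_{\{u>0\}}$ in $L^1(\Omega)$.
\end{proposition}

\begin{proof}
Lemma \ref{l:exist} provides an a.e.\ limit $u\in K$ with $J(u)\le m$ and $V(u)\le\omega$, so $J(u)=m$. Suppose that $V(u)<\omega$. Since $|\Omega|\ge\omega$, there is a ball $B\subset\Omega$ with $|B|\le\omega-V(u)$ and $|\{u=0\}\cap B|>0$. The harmonic replacement $h$ of $u$ in $B$ has $V(h)\le\omega$, and $J(h)<m$ by \eqref{AC}. This contradicts the definition of $m$, so $V(u)=\omega$.

Finally, $\chi_k\to1$ a.e.\ on $\{u>0\}$, while $\limsup V(u_k)\le\omega=V(u)$ by \eqref{bounds}. These two facts give $\chi_k\to\chi$ in $L^1(\Omega)$.
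\end{proof}

\begin{theorem}[Exact penalization]\label{t:main}
Assume {\rm(H1)} or {\rm(H2)}. There is $\eps_0>0$ such that, for $0<\eps\le\eps_0$, problems \eqref{P} and \eqref{Pe} have the same solutions. In particular, \eqref{P} has a solution, and Theorems \ref{t:holder} and \ref{t:fb} hold for every solution of \eqref{P}.
\end{theorem}

\begin{proof}
Problem \eqref{Pe} has a solution, and $J_\eps=J$ on $\{V=\omega\}$. So it suffices to show that, for small $\eps$, every solution of \eqref{Pe} has volume $\omega$. Suppose instead that $\eps_k\to0$ and that $u_k$ minimizes $J_{\eps_k}$ with $V(u_k)\ne\omega$. Let $u$, $\chi_k$ and $\chi$ be as in Proposition \ref{p:limit}.

Assume first that there is a ball $B=B_\rho(z)$, with $B_{3\rho}(z)\subset\Omega$, on which $\chi$ is not a.e.\ constant. After passing to a subsequence, one of the following two cases occurs for all $k$.

\smallskip
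\emph{Case 1: $V(u_k)<\omega$.} Since $\chi_k\to\chi$ in $L^1(B)$, we have $|\{u_k=0\}\cap B|>0$ for large $k$. Every $x\in B$ satisfies $B\subset B_{2\rho}(x)\subset\Omega$, so Proposition \ref{p:growth} gives
$$
u_k\le C\sqrt{\eps_k}\,\rho^\alpha\quad\text{a.e.\ in }B .
$$
Hence $u=0$ a.e.\ in $B$, contrary to the choice of $B$.

\smallskip
\emph{Case 2: $V(u_k)>\omega$.} The distributional gradient of $\chi$ does not vanish in $B$, so there is $X\in C_c^\infty(B;\R^n)$ with $\int\chi\Div X=-2$. For large $k$ we then have $\int\chi_k\Div X<-1$. For small $t>0$, the map $\Phi_t(x):=x+tX(x)$ is a diffeomorphism of $\R^n$ equal to the identity outside $B$. Thus $v:=u_k\circ\Phi_t^{-1}$ belongs to $K$. We have $|\Phi_t(x)-\Phi_t(y)|\ge(1-Ct)|x-y|$ and $\det D\Phi_t=1+t\Div X+O(t^2)$, so a change of variables gives
$$
J(v)\le(1+Ct)J(u_k),\qquad V(v)=V(u_k)+t\int\chi_k\Div X+O(t^2),
$$
with $C$ independent of $k$. For fixed large $k$ and sufficiently small $t$, it follows that $\omega<V(v)<V(u_k)-t$. By minimality and \eqref{bounds},
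$$
0\le J_{\eps_k}(v)-J_{\eps_k}(u_k)\le Ct(m+\omega)-\frac t{\eps_k},
$$
which is false for large $k$.

\smallskip
If no such ball exists, then $\chi$ is a.e.\ constant on each component of $\Omega$. As $V(u)=\omega$, this is excluded by (H1), and the proof is complete under that hypothesis. Under (H2) we are in the setting of Section \ref{s:cav}. Let $a_k:=|\{u_k=0\}\cap F|$ and $b_k:=|\{u_k>0\}\cap G|$. Then $V(u_k)=\omega+b_k-a_k$, and $b_k\to0$. For large $k$ we have $\eps_k\le2c_0\le1/\eps_k$, so that $f_{\eps_k}(\omega+s)\ge2c_0s$ for all $s$. Proposition \ref{p:cav} now gives
$$
0\ge J_{\eps_k}(u_k)-J_{\eps_k}(u)\ge c_0(3a_k-b_k)+2c_0(b_k-a_k)=c_0(a_k+b_k).
$$
Hence $a_k=b_k=0$ and $V(u_k)=\omega$, a contradiction.
\end{proof}

\begin{remark}
In \cite{TT15} the theorem is phrased for the extended functional, with the datum $\varphi$ imposed. A minimizer of that functional is the extension of its trace, and the trace minimizes $J+\lambda f_\eps(V)$ in $K$ for a normalizing constant $\lambda>0$. This form follows at once. For small $\eps$ we have $\lambda f_\eps\ge f_{\eps_0}$, with equality only at $\omega$. Hence $J+\lambda f_\eps(V)\ge J_{\eps_0}\ge m$ on $K$, and the value $m$ is attained exactly at the solutions of \eqref{P}.
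\end{remark}

\begin{thebibliography}{99}

\bibitem{AAC86} N. Aguilera, H. W. Alt and L. A. Caffarelli, \emph{An optimization problem with volume constraint}, SIAM J. Control Optim. 24 (1986), 191--198.

\bibitem{AS24} M. Allen and M. Smit Vega Garcia, \emph{Two-phase almost minimizers for a fractional free boundary problem}, NoDEA Nonlinear Differential Equations Appl. 31 (2024); arXiv:2308.06357.

\bibitem{AC81} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{BGPR20} K. Bogdan, T. Grzywny, K. Pietruska-Pa{\l}uba and A. Rutkowski, \emph{Extension and trace for nonlocal operators}, J. Math. Pures Appl. 137 (2020), 33--69.

\bibitem{B04} T. Brian\c con, \emph{Regularity of optimal shapes for the Dirichlet's energy with volume constraint}, ESAIM Control Optim. Calc. Var. 10 (2004), 99--122.

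\bibitem{BL09} T. Brian\c con and J. Lamboley, \emph{Regularity of the optimal shape for the first eigenvalue of the Laplacian with volume and inclusion constraints}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 1149--1163.

\bibitem{CRS10} L. A. Caffarelli, J.-M. Roquejoffre and Y. Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010), 1151--1179.

\bibitem{CS07} L. A. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007), 1245--1260.

\bibitem{DPV12} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{EKPSS21} M. Engelstein, A. Kauranen, M. Prats, G. Sakellaris and Y. Sire, \emph{Minimizers for the thin one-phase free boundary problem}, Comm. Pure Appl. Math. 74 (2021), 1971--2022.

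\bibitem{EF11} L. Esposito and N. Fusco, \emph{A remark on a free interface problem with volume constraint}, J. Convex Anal. 18 (2011), 417--426.

\bibitem{G84} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{L72} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.

\bibitem{MT} D. Marcon and R. Teymurazyan, \emph{Non-local diffusion with free boundaries}, arXiv:2001.01145.

\bibitem{RW24} X. Ros-Oton and M. Weidner, \emph{Optimal regularity for nonlocal elliptic equations and free boundary problems}, arXiv:2403.07793.

\bibitem{ST24} S. Snelson and E. V. Teixeira, \emph{Regularity and nondegeneracy for nonlocal Bernoulli problems with variable kernels}, arXiv:2403.11937.

\bibitem{TT15} E. V. Teixeira and R. Teymurazyan, \emph{Optimal design problems with fractional diffusions}, J. London Math. Soc. (2) 92 (2015), 338--352; arXiv:1503.02613.

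\bibitem{Ti00} P. Tilli, \emph{On a constrained variational problem with an arbitrary number of free boundaries}, Interfaces Free Bound. 2 (2000), 201--212.

\bibitem{V23} B. Velichkov, \emph{Regularity of the one-phase free boundaries}, Lecture Notes of the Unione Matematica Italiana 28, Springer, 2023.

\end{thebibliography}

\end{document}
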